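# The second Brauer–Thrall theorem and Auslander–Reiten duality for extended hearts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mochizuki and Plogmann proved Auslander–Reiten–Serre duality and the first Brauer–Thrall theorem for extended hearts of proper connective dg algebras. We prove the second Brauer–Thrall theorem for these categories over every infinite perfect field. We also extend the duality to all Hom-finite triangulated categories with a bounded t-structure whose heart is a module category. Over an algebraically closed field, the second Brauer–Thrall theorem holds in this generality too.

## 1. Introduction

Let $\mathcal D$ be a Hom-finite triangulated category over a field $k$. Assume it has a bounded t-structure with heart $\mathcal H\simeq\operatorname{mod}\Lambda$, where $\Lambda$ is a finite-dimensional algebra. For $d\ge1$, the *extended heart* is $\mathcal H^d=\mathcal D^{[1-d,0]}$. The *length* of an object is the total length of its cohomology.

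The main example is $\mathcal D^{\rm fd}(A)$, where $A$ is a connective dg algebra with every $H^i(A)$ finite-dimensional. Here objects have resolutions with finitely many generators in each degree, which gives Hom-finiteness. We then write $\mathcal H^d_A$.

We count objects up to isomorphism. The category $\mathcal H^d$ has *finite type* if it has finitely many indecomposables. It is *strongly unbounded* if, for infinitely many $n$, it has infinitely many indecomposables of length $n$.

### Previous results

- Mochizuki and Plogmann [MP] assume that $A$ is proper and $A\in\mathcal H^d_A$. Extending work of Jin and of Zhou, they prove Auslander–Reiten–Serre duality for $\mathcal H^d_A$. They deduce the first Brauer–Thrall theorem: in infinite type, the indecomposables have unbounded length. Liu and Zhou [LZ, §2.2] compare the extended hearts of a proper dg algebra and of its truncation.
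- For $d=1$ and $k$ algebraically closed, infinite type implies strong unboundedness. This is the classical second Brauer–Thrall theorem [Ba, Bo1].
- For ordinary algebras, Zhang and Han [ZH] proved a version for the whole derived category. Zhang [Z] showed that the categories $C_m(\operatorname{proj}\Lambda)$ of minimal projective complexes in degrees $[0,m]$ are either of finite type for *all* $m$ or strongly unbounded for *some* $m$. This does not decide a fixed $m$.
- Schlegel [Sc] proved a second Brauer–Thrall theorem for constructible subcategories when the Krull–Gabriel dimension is defined. He also showed that it fails for general constructible subcategories.

### New results

**Theorem A.** If $k$ is algebraically closed, then for every $d\ge1$ the category $\mathcal H^d$ is either of finite type or strongly unbounded.

**Corollary.**
1. For every dg algebra $A$ as above and every $d$, the same dichotomy holds for $\mathcal H^d_A$ over any infinite perfect field.
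2. Over an algebraically closed field, it holds for $C_m(\operatorname{proj}\Lambda)$ for each fixed $m\geq1$.

**Theorem B.** Over any field, $\mathcal H^d$ has almost split conflations and an Auslander–Reiten–Serre duality in the sense of [INP].

Neither theorem needs an enhancement, properness, or the condition $A\in\mathcal H^d_A$.

We reduce Theorem A to subspace problems. A *vectroid* is a $k$-category $\mathcal K$ together with a faithful linear functor $M:\mathcal K\to\operatorname{mod}k$, where $\mathcal K$ has finitely many objects, pairwise non-isomorphic and with local endomorphism rings. We identify morphisms with their images under $M$.

A *pair* $(X,V)$ consists of $X\in\operatorname{add}\mathcal K$ and a subspace $V\subseteq M(X)$. Morphisms of pairs preserve the subspaces. The vectroid is *discrete* if, for each $X\in\operatorname{add}\mathcal K$, the group $\operatorname{Aut}X$ has finitely many orbits on the subspaces of $M(X)$.

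**Theorem C.** Let $k$ be algebraically closed.

(a) A discrete vectroid has finitely many indecomposable pairs.

(b) A non-discrete vectroid has objects $X\in\operatorname{add}\mathcal K$ with arbitrarily many summands, each occurring in infinitely many indecomposable pairs.

Statements of this kind go back to Nazarova and Roiter's approach to the classical conjecture [NR]. The first complete proof of that conjecture used other methods [Bo2, §2.2]. I claim no priority for the statement of Theorem C. As I know no complete proof to cite, §§3–6 give one. Section 3 is close in spirit to [GR, §4] and [RS].

### Results used

Besides the classical case $d=1$, the Harada–Sai lemma and the Nielsen–Schreier theorem, we use the following.

**(Q1)** [Ri2, AS] Let $\Theta_1,\dots,\Theta_n$ be finite-dimensional modules over a finite-dimensional algebra, with $\operatorname{Ext}^1(\Theta_j,\Theta_i)=0$ for $j\ge i$. The category of $\Theta$-filtered modules is functorially finite. If it is closed under summands, it has sink maps, source maps and almost split sequences.

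**(Q2)** (Ovsienko; see [Ri1, §1.0].) Let $q=\sum x_i^2+\sum_{i<j}q_{ij}x_ix_j$ be integral and positive on $\mathbb N^n\setminus\{0\}$. If $u\in\mathbb N^n$ and $q(u)=1$, then all $u_i\le6$.

**(Q3)** [INP, Theorems 2.9, 3.6] In an Ext-finite Krull–Schmidt extriangulated category, a conflation $Y\to E\to X$ is almost split if $Y\to E$ is left almost split and $X$ is indecomposable. Having almost split conflations is equivalent to having an Auslander–Reiten–Serre duality.

**(Q4)** [LC] A triangulated category with a bounded t-structure is idempotent complete. In particular, $\mathcal H^d$ is Krull–Schmidt.

## 2. Proof of Theorem B

We use a finite version of Brown's representability argument.

**Lemma 2.1.** For a linear cohomological functor $F:\mathcal D^{\rm op}\to\operatorname{mod}k$, there are $T\in\mathcal H^d$ and $\theta:\operatorname{Hom}(-,T)\to F$ with $\theta$ surjective on $\mathcal H^d$.

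*Proof.* Let $S,S'$ range over the simples of $\mathcal H$. Start with $T=0$ and proceed through stages $j=1-d,\dots,0$. At the start of stage $j$:

- $T\in\mathcal D^{[1-d,j-1]}$;
- $\theta$ is bijective on all $S[-i]$ with $1-d\le i<j$;
- $\theta$ is injective on all $S[-j]$.

First add summands $S[-j]$ to $T$ to make $\theta$ bijective on all $S[-j]$. This is possible because $\operatorname{End}S$ is a division ring.

If $\theta$ now kills a nonzero map $S[-j-1]\to T$, replace $T$ by its cone and extend $\theta$. By Schur's lemma, this leaves $\operatorname{Hom}(S'[-i],T)$ unchanged for $i\le j$. It also leaves $\tau^{<j}T$ unchanged, and it increases the length of $H^jT$. However,
$$\dim\operatorname{Hom}(S',H^jT)\le\dim F(S'[-j])+\dim\operatorname{Hom}(S'[-j],(\tau^{<j}T)[1]).$$
So the socle of the $\Lambda$-module $H^jT$ is bounded, and hence so is its length. After finitely many replacements, $\theta$ is injective on all $S[-j-1]$. This completes the stage.

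Every nonzero $Y\in\mathcal H^d$ lies in a triangle $Y'\to Y\to S[-i]\to$ with $1-d\le i\le0$ and $Y'\in\mathcal H^d$ shorter. Induction and the four lemma give surjectivity on $Y$. ∎

Let $X\in\mathcal H^d$ be indecomposable and non-projective. By the lemma, the $k$-dual of $\operatorname{Hom}(X,-[1])$ is a nonzero finitely generated functor on $\mathcal H^d$, so it differs from its radical. Hence there are an indecomposable $Y\in\mathcal H^d$ and a nonzero $\delta:X\to Y[1]$ killed by every radical map $Y\to Y'$ in $\mathcal H^d$.

In the conflation $Y\to E\to X$ realizing $\delta$, the first map is therefore left almost split. By (Q3) the conflation is almost split. Our hypotheses are self-dual, so every non-injective indecomposable also starts an almost split conflation. Now (Q3) gives the duality. ∎

## 3. Local structure of a discrete vectroid

From now on $k$ is algebraically closed, except in the proof of Corollary (1). In §§3–5, $(\mathcal K,M)$ is discrete.

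The stabilizer of $V$ in $\operatorname{Aut}X$ is the unit group of $\operatorname{End}(X,V)$. Comparing dimensions shows that the tangent space to the orbit of $V$ is the image of $\operatorname{End}X\to\operatorname{Hom}(V,M(X)/V)$.

**Lemma 3.1.** Let $X\in\operatorname{add}\mathcal K$ and $M(X)=M_0\oplus\dots\oplus M_s$, with $M_0\ne M(X)$. Let $\pi$ take an endomorphism to its diagonal components on the *cells* $M_1,\dots,M_s$. If $0\le v_i\le m_i=\dim M_i$, then
$$\sum_{i\ge1}v_i(m_i-v_i)<\dim\pi(\operatorname{End}X).$$

*Proof.* Some orbit contains a dense open subset of $\prod_{i\ge1}\operatorname{Gr}(v_i,M_i)$. At a point $\bigoplus V_i$ of this subset, $\pi(\operatorname{End}X)$ therefore maps onto $\bigoplus\operatorname{Hom}(V_i,M_i/V_i)$. The identity lies in the kernel. ∎

Let $X$ be an object of $\mathcal K$. Every subspace between two consecutive terms of the radical series of the $\operatorname{End}X$-module $M(X)$ is invariant. By discreteness, $M(X)$ is uniserial. So a generic $s_X\in\operatorname{rad}\operatorname{End}X$ has one Jordan block. Fix a basis $x_1,\ x_2=s_Xx_1,\dots$, and call its elements the *points* of $X$.

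Write $p>p'$ if $p'$ occurs with nonzero coefficient in $\phi(p)$ for some radical morphism $\phi$. Submodules of each $M(Y)$ are spanned by points, so this is equivalent to $p'=\phi(p)$ for some radical $\phi$. Thus $>$ is a strict partial order on the set of all points. Write $p\parallel q$ for incomparability.

A *position* is a couple $(p,p')$ with $p>p'$. Its *upper end* is $p$ and its *lower end* is $p'$. It is a *cover* if no point lies strictly between them. We regard positions as matrix positions.

**Lemma 3.2.** An object has at most three points. Any two points belonging to objects with three points are comparable.

*Proof.* If $X$ has at least four points, apply Lemma 3.1 to $X^2$. Take four cells, each spanned by the two copies of one point, with $v_i=1$. This gives $4<4$.

Suppose $X,Y$ have three points each, and $p\in X$, $q\in Y$ are incomparable. In $X^2\oplus Y^2$, take the cell spanned by all copies of $p,q$, with $v=2$. Treat the other four points as before. This gives $8<8$. ∎

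**Lemma 3.3.** For objects $X,Y$, the space $\operatorname{rad}(X,Y)$ consists of all matrices supported on the positions from $X$ to $Y$, subject to at most one linear equation. If there is an equation, call the set of positions occurring in it a *tie*.

A tie has two or three positions, with distinct upper ends and distinct lower ends. A tie of size three is $\{(x_i,y_i):i=1,2,3\}$, where $x_1>y_1>x_2>y_2>x_3>y_3$.

*Proof.* Let $m,n\le3$ be the numbers of points of $X,Y$. Identify $\operatorname{Hom}_k(MX,MY)$ with $k[s,t]/(s^m,t^n)$, where $s^at^b$ is the matrix unit $x_{m-a}\mapsto y_{1+b}$. Multiplication by $s,t$ is composition with $s_X,s_Y$, so $I=\operatorname{rad}(X,Y)$ is an ideal.

Let $\bar I$ be the monomial ideal spanned by the positions, let $\mu_i$ be its minimal generators, and put $\mathfrak m=(s,t)$. A generic $f\in I$ has the form $\sum\mu_iu_i$ with units $u_i$. We claim that $\mathfrak m\bar I\subseteq I$ and $\dim\bar I/I\le1$.

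With at most one generator, $I=\bar I$. With two generators, the inclusion implies the dimension bound, because $f\in I$.

Suppose there are two generators $\mu_1=s^at^b$ and $\mu_2=s^{a'}t^{b'}$, with $a>a'$ and $b<b'$. If $s\mu_1=0$, then $sf$ gives $s\mu_2\in I$. Moreover, either $t\mu_2=0$, or $b=0$, $b'=1$ and $t\mu_1\in(s\mu_2)$. In both cases $tf$ gives the inclusion. The case $t\mu_2=0$ is symmetric.

The only remaining cases have $m=n=3$, $X\ne Y$, and $\bar I=\mathfrak m$ or $\mathfrak m^2$.

If $\bar I=\mathfrak m$, Lemma 3.2 gives $y_1>x_3$. This is the only position from $Y$ to $X$, so the matrix unit $e:y_1\mapsto x_3$ is a morphism. The composite $f\circ e\circ f$ is $st$ times a unit. Thus $st\in I$, and then $sf,tf$ give $s^2,t^2\in I$.

If $\bar I=\mathfrak m^2$, Lemma 3.2 gives the interleaved order in the statement. Apply Lemma 3.1 to $X\oplus Y$, with cells $\langle x_i,y_i\rangle$ and $v_i=1$. It shows that the image of $I$ in $\mathfrak m^2/\mathfrak m^3$ has dimension at least two. Hence some $g\in I$ has zero $st$-coefficient and, by symmetry, nonzero $s^2$-coefficient. Now $tg$ gives $s^2t\in I$, and $tf$ gives $st^2\in I$. This proves the claim.

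An equation defining $I$ in $\bar I$ therefore involves only the $\mu_i$. It involves at least two of them, because $f\in I$. ∎

We will often use two consequences. No morphism has exactly one nonzero entry in a tie. Any two positions of a tie form the support of a morphism.

A *link* is a couple $(p,q)$ of one of the following kinds:

1. $p,q$ are distinct points of one object;
2. $p\in X$ and $q\in Y$, and there is a tie $\{(a,a'),(b,b')\}$ from $X$ to $Y$ with $p\notin\{a,b\}$ and $q\notin\{a',b'\}$.

A *band* is a sequence of links $(p_i,q_i)$, indexed by $\mathbb Z/n$ with $n\ge1$, such that $q_i\parallel p_{i+1}$ for all $i$.

**Lemma 3.4.** There are no bands.

*Proof.* Take one summand for each link of the first kind, and two summands $X,Y$ for each of the $l$ links of the second kind. Use the cells $\langle q_i,p_{i+1}\rangle$. For each link of the second kind, also use $\langle a,a'\rangle$ and $\langle b,b'\rangle$.

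With all $v_i=1$, the left side in Lemma 3.1 is $n+2l$. The right side is at most $(n+l)+l$, since there is one scalar for each summand and one for each of the $l$ ties. This is a contradiction. ∎

**Lemma 3.5.** Let $p_0>\dots>p_r$ with $r\ge2$, and suppose $(p_0,p_r)$ lies in a tie $T$. Then there is a unique *companion chain* $q_0>\dots>q_r$ such that each $\{(p_{j-1},p_j),(q_{j-1},q_j)\}$ is a tie of size two. Moreover, $(q_0,q_r)$ is another position of $T$.

*Proof.* Choose a morphism $\phi_j$ whose support consists of $(p_{j-1},p_j)$ and, if that position is tied, one further position of its tie. The product $\phi_r\cdots\phi_1$ has a nonzero entry at $(p_0,p_r)$, so it has another one in $T$. Thus all the further positions exist and concatenate.

This holds for every choice of further positions. If one of the ties had size three, changing only that choice would destroy the concatenation. ∎

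Consequently, a tie containing a non-cover contains at least two. A tie is therefore of one of three kinds:

- *short*: all its positions are covers;
- *long*: none of its positions is a cover;
- *mixed*: it has size three and contains exactly one cover, denoted $c_T$.

**Lemma 3.6.**

(a) Join each short tie to the lower ends of its covers. The resulting bipartite graph is a forest.

(b) If $(p,p')$ belongs to a mixed tie, the interval between $p$ and $p'$ is a chain.

(c) If $T$ is mixed, no other tied position has the same lower end as $c_T$.

*Proof.* (a) Distinct covers with the same lower end have incomparable upper ends. So the upper ends along a cycle would form a band.

(b) Two distinct maximal chains would reach their common final segment by different covers with the same lower end. Their companions would do likewise. This gives two short ties with the same two lower ends, contradicting (a).

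(c) Let $c_T=(x,y)$, and suppose $(z,y)$ and $(z^*,y^*)$ are distinct positions of another tie. There is a position $(x^*,y^*)\in T$. Since $|T|=3$, Lemma 3.5 excludes $z>x$ and $z^*>x^*$. Since $c_T$ is a cover, $z<x$ is impossible. If $z^*<x^*$, the companion of $x^*>z^*>y^*$ would be $x>z>y$, which is again impossible. Hence $z\parallel x$ and $z^*\parallel x^*$, giving a band. ∎

For a mixed tie $T$, let $p_0>\dots>p_r$ and $q_0>\dots>q_r$ be the intervals of its two non-covers. They are companions, and they are disjoint by Lemma 3.3. The $r$ distinct short ties $\{(p_{j-1},p_j),(q_{j-1},q_j)\}$ are the *steps* of $T$. By (c), the last step ($j=r$) determines $T$.

A *bundle* is a short tie, enlarged by $c_T$ if it is the last step of a mixed tie $T$. The bundles partition the tied covers, and the lower ends in a bundle lie in one object. A mixed tie *passes through* a bundle if that bundle contains one of its steps other than the last.

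Regard each tied cover as an edge joining its bundle to its lower end. By (a) and (c), this graph is a forest $\mathsf F$.

## 4. A positive grading by a free group

Let $e$ be a cover with lower end $u$. A cover $(z,w)$ *crosses* $e$ if $z>u$ and $w\not>u$. In that case $w=u$ or $w\parallel u$.

**Lemma 4.1.** There are no sets $P,N$ of tied covers, with $P\ne\varnothing$, satisfying both of the following conditions.

(i) Each $e\in P$ is crossed by an element of $N\setminus\{e\}$.

(ii) For each $f\in N$, either its bundle contains an element of $P\setminus\{f\}$, or $c_T\in P$ for some $T$ passing through its bundle.

*Proof.* Suppose such sets exist. Call $(u,f)$ a *state* if $f=(z,w)\in N$, $z>u$ and $w\parallel u$.

Given $f=(z,w)\in N$, walk in $\mathsf F$ from $w$ along $f$. Continue without backtracking for as long as possible, leaving bundles along edges of $P$ and points along edges of $N$. The walk ends, and all its points lie in one object.

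*Case 1: it ends at a point $u'$.* Then $(w,u')$ is a link. By (i) and maximality of the walk, there is a state $(u',f')$.

*Case 2: it ends at a bundle $B$.* By (ii), some $T$ with $c_T\in P$ passes through $B$. Let $u'$ be the lower end of $c_T$. By (i) and Lemma 3.6(c), there is a state $(u',f')$.

Since $N\neq\varnothing$ by (i), states exist. We claim that if $(u,f)$ is a state, then there is a link $(w',u')$ with $u\parallel w'$. In Case 1, take $w'=w$. In Case 2, let $B$ contain step $j<r$ of $T$, with the notation above.

- If $w\notin\{p_j,q_j\}$, then $\{(p_j,p_r),(q_j,q_r)\}$ is a tie, by Lemma 3.5 applied to $p_0>\dots>p_j>p_r$. So $(w,u')$ is a link of the second kind.
- Otherwise, say $w=p_j$. Since $\mathsf F$ is a forest, $f=(p_{j-1},p_j)$. Thus $u<p_0$ and $u\parallel p_j$. This excludes $u\le p_r$, and Lemma 3.6(b) excludes $u>p_r$. Take $w'=p_r$.

There are finitely many states, so iterating the claim produces a band. This contradicts Lemma 3.4. ∎

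Take a generator $g_p$ for each point, and put $\gamma(p,p')=g_{p'}g_p^{-1}$. Define
$$G=\langle\, g_p\mid\gamma\text{ is constant on each tie}\,\rangle .$$
By Lemma 3.5, the short-tie relations identify $\gamma$ of each tied non-cover with $\gamma$ of another position in its tie. Ties have size at most three, so the relations of long ties are redundant. A mixed tie $T$ contributes only
$$\gamma(c_T)=\gamma(e_r)\cdots\gamma(e_1),\tag{1}$$
where $e_j$ is either cover in step $j$.

**Proposition 4.2.** The group $G$ is free. There is a homomorphism $\chi:G\to\mathbb R$ with $\chi(\gamma(e))>0$ for every position $e$.

*Proof.* **Positivity.** Work in the real vector space with orthonormal basis the covers. Let $R$ be spanned by the differences $e-e'$ within short ties and by the vectors $c_T-\sum e_j$ from (1). For a real function $h$ on points, put $dh(p,p')=h(p')-h(p)$. We need a strictly positive vector in $L=\{dh\}\cap R^\perp$; then we set $\chi(g_p)=h(p)$.

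If there is none, Stiemke's lemma gives a nonzero vector $\mu\ge0$ in $L^\perp$. So there is $\nu\in R$ such that $\phi=\mu+\nu$ is orthogonal to every $dh$. Taking for $h$ the indicator of the points strictly above the lower end of $e$ gives
$$\sum_{f\text{ crosses }e}\phi(f)=0.\tag{2}$$
For each bundle $B$ we also have
$$\sum_{e\in B}\nu(e)+\sum_{T\text{ passes through }B}\nu(c_T)=0,\tag{3}$$
as one checks on the generators of $R$.

Put $P=\{\nu>0\}$ and $N=\{\nu<0\}$. Since $\phi\ge\nu$ and each cover crosses itself, (2) gives (i). Equation (3) gives (ii). Lemma 4.1 forces $P=\varnothing$. Then (3) gives $\nu=0$, and (2) gives $\mu=0$, a contradiction.

**Freeness.** Let $E$ be a set of tied covers. Call a mixed tie $T$ *active* if $E$ contains $c_T$ and meets every step of $T$. Define $G_E$ by the generators $g_p$ and the following relations:

- $\gamma(e)=\gamma(e')$ for $e,e'\in E$ in one short tie;
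- relation (1) for each active tie, with all $e_j\in E$.

We prove by induction on $|E|$ that $G_E$ is free. This is clear for $E=\varnothing$. If some $e\in E$ occurs in no relation, then $G_E=G_{E\setminus\{e\}}$.

Otherwise put $N=E$. Let $P$ consist of the $e\in E$ with at least one of these properties:

- $e$ shares a short tie with another element of $E$;
- $e=c_T$ for an active $T$;
- $e$ lies in a step of exactly one active tie.

For $e\in P$, the group $G_E$ arises from $G_{E\setminus\{e\}}$ by adding one relation. This relation expresses $\gamma(e)$ as a word in the $\gamma(f)$ with $f\in E\setminus\{e\}$.

Condition (ii) is immediate if $f$ shares a short tie with another element of $E$, or lies in a step of an active tie. If $f=c_T$, choose $e\in E$ in the last step of $T$. Either $e\in P$, or $e$ lies in a step of a second active tie, which then passes through the bundle of $f$. So (ii) holds, and in particular $P\ne\varnothing$.

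By Lemma 4.1, some $e=(p,u)\in P$ is crossed by no other element of $E$. Put $J=\{z:z>u\}$. Every other element of $E$ has both ends in $J$ or both ends outside $J$. The free group on all the $g_z$ has the basis
$$\gamma(e),\qquad g_zg_p^{-1}\ \ (z\in J\setminus\{p\}),\qquad g_z\ \ (z\notin J).$$
In this basis, the $\gamma(f)$ with $f\in E\setminus\{e\}$ do not involve $\gamma(e)$. Hence $G_{E\setminus\{e\}}\cong G_E*\mathbb Z$, and $G_E$ is free by Nielsen–Schreier. ∎

## 5. The covering

### Colourings

Let $X=\bigoplus X_i$ with $X_i\in\mathcal K$. The points of the summands form a basis of $M(X)$. The *blocks* from $X_i$ to $X_j$ are the ties, the single untied positions and, if $X_i=X_j$, the whole diagonal. By Lemma 3.3, $\operatorname{End}X$ is the direct sum of its subspaces supported on blocks.

A colouring of the basis is *admissible* if, in each block, either every entry joins two vectors of the same colour or none does. In the first case we call the block *monochromatic*. The colour-preserving subalgebra $\operatorname{End}^0X$ is then the projection of $\operatorname{End}X$ onto the colour-preserving matrices. Let $\operatorname{Aut}^0X$ be its unit group.

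A subspace of $M(X)$ is *graded* if it is the sum of its intersections with the colour spaces. A *cocycle* is a rational-valued function $w$ on the basis such that $w(b')-w(b)$ is constant over the entries $(b,b')$ of each monochromatic block.

**Lemma 5.1.** Fix an admissible colouring.

(a) $\operatorname{Aut}^0X$ has finitely many orbits on graded subspaces.

(b) Let $V$ be graded and let $w$ be a cocycle. There is a function $w_0$, constant on each summand, such that some $\operatorname{Aut}^0X$-translate of $V$ is also homogeneous for the degrees $w+w_0$.

*Proof.* (a) This is Richardson's tangent space argument. Take a vector tangent both to an $\operatorname{Aut}X$-orbit and to the variety of graded subspaces. Projecting onto colour-preserving matrices shows that it is tangent to the $\operatorname{Aut}^0X$-orbit. So the smaller orbits are open in the intersection of the larger orbit with this variety, and there are finitely many of them.

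(b) Scale $w$ to be integral. The torus $t\mapsto\operatorname{diag}(t^{w(b)})$ normalizes $\operatorname{Aut}^0X$. Being connected, it preserves each of the finitely many orbits. Thus the stabilizer of $V$ in $\operatorname{Aut}^0X\rtimes k^*$ surjects onto $k^*$, so it contains a one-dimensional torus that does so.

Conjugate this torus into the maximal torus generated by $k^*$ and the scalars on the summands. After rescaling, its weights have the form $w+w_0$. It fixes a translate of $V$. ∎

### Covers and their quadratic forms

Let $\Omega$ be a left $G$-set. Define a category $\mathcal K_\Omega$ with objects $(X,\xi)$, where $X\in\mathcal K$ and $\xi\in\Omega$. The point $p$ of $(X,\xi)$ has colour $g_p^{-1}\xi$. The morphisms are the colour-preserving morphisms of $\mathcal K$. Since $\gamma$ is constant on blocks, finite direct sums are admissibly coloured.

A *triple* $(X,W,f)$ consists of $X\in\operatorname{add}\mathcal K_\Omega$, a finite-dimensional $\Omega$-graded space $W$, and a graded map $f:M(X)\to W$. Morphisms of triples are commutative squares. The *dimension vector* $u$ records the multiplicities in $X$ and the numbers $v_\omega=\dim W_\omega$. With $m_\omega=\dim M(X)_\omega$, put
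$$q_\Omega(u)=\dim\operatorname{End}^0X+\sum_\omega v_\omega^2-\sum_\omega v_\omega m_\omega .$$
Then
$$q_\Omega(u)>0\quad\text{for every }\Omega\text{ and every dimension vector }u\ne0.\tag{4}$$
This is clear if $X=0$. Otherwise, replacing each $v_\omega$ by $\min(v_\omega,m_\omega)$ does not increase $q_\Omega$, and Lemma 3.1 applies.

**Proposition 5.2.** Every pair is isomorphic to the underlying pair of some $(X,V)$ with $X\in\operatorname{add}\mathcal K_G$ and $V$ graded.

*Proof.* Choose a representative $V$ and an admissible colouring for which it is graded, using as many colours as possible. The constant colouring shows that such choices exist.

Form a bipartite graph on the summands and the colours, with one edge for each basis vector. If $b$ is the point $p$ of summand $i$ and has colour $c$, put $h_b=\xi_i^{-1}g_p\omega_c$. Here $\xi_i,\omega_c\in G$ are chosen so that $h_b=1$ on a spanning forest.

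Let $H$ be generated by the $h_b$, and let $\psi:H\to\mathbb Z$ be a homomorphism. On a monochromatic block from summand $i$ to summand $j$, the element $h_{b'}h_b^{-1}=\xi_j^{-1}\gamma(p,p')\xi_i$ is constant. Thus $w(b)=\psi(h_b)$ is a cocycle.

Apply Lemma 5.1(b). Refining the colouring by the values of $w+w_0$ preserves admissibility, so by maximality $w+w_0$ is constant on each colour. Hence $w$ has alternating sum zero on every cycle. It vanishes on the spanning forest, so $w=0$.

The free group $H$ thus has no nonzero homomorphism to $\mathbb Z$, and $H=1$. Label summand $i$ by $\xi_i$. Each vector of colour $c$ receives the colour $\omega_c$, so $V$ remains graded. ∎

Write $\tilde{\mathcal K}=\mathcal K_G$. By Proposition 4.2, distinct points of an object have distinct colours. Also, a nonzero radical morphism $(X,\xi)\to(Y,\eta)$ raises $\chi$ by at least a fixed positive amount. So all endomorphism rings are $k$, and the nonzero morphisms generate a partial order on the objects, with source below target. Each object has nonzero morphisms to only finitely many others, so finite sets have finite convex hulls.

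Let $\Gamma$ be the bipartite graph on the objects of $\tilde{\mathcal K}$ and the colours, whose edges are the points of these objects. For a set $F$ of objects, $\Gamma_F$ is obtained by deleting the other objects. A *cocycle on $F$* means a cocycle on the direct sum of its members.

**Lemma 5.3.** If $F$ is finite and convex, every cocycle on $F$ has alternating sum zero on every cycle of $\Gamma_F$.

*Proof.* **Extending by one object.** Suppose $a\notin F$ has no nonzero morphism to an object of $F$. Take a right $\operatorname{add}F$-approximation $\rho:X\to a$. The cocycle gives degrees on $M(X)$. By Lemma 5.1(b), after shifting degrees on summands and changing $\rho$ by an automorphism, $\ker M(\rho)$ is homogeneous.

The colours of $a$ are distinct, so we can assign degrees to its points that make $\rho$ homogeneous. Every morphism $b\to a$ with $b\in F$ factors through $\rho$, so $\tilde{\mathcal K}(b,a)$ is a homogeneous space of matrices. Its ties have constant degree, since no morphism has exactly one nonzero entry in a tie. Thus the cocycle extends to $a$.

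If instead $a$ receives no nonzero morphism from $F$, argue in the same way with the image of a left approximation.

**Extending to a finite convex $F''\supsetneq F$.** If some elements of $F''\setminus F$ lie above an element of $F$, add a minimal such element. Otherwise add a maximal element of $F''\setminus F$. In both cases the previous paragraphs apply and convexity is preserved. Repeat.

**Cycles.** The graph $\Gamma$ covers the corresponding graph $\Gamma_0$ for $\mathcal K$ with one colour. The group $\pi_1\Gamma_0$ is generated by the $g_p^{-1}g_q$ with $p,q$ in one object. It is a free factor of the free group on the $g_p$. The relations of $G$ can be written inside it, as $g_p^{-1}g_q=g_{p'}^{-1}g_{q'}$. Hence they normally generate $\ker(\pi_1\Gamma_0\to G)$.

It follows that $H_1(\Gamma)$ is generated by the 4-cycles formed by two positions of a monochromatic tie. A cycle of $\Gamma_F$ is a sum of such cycles within some finite convex $F''\supseteq F$. The extended cocycle has sum zero on each of them. ∎

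### Indecomposable triples

Let $\Omega$ be $G$ or a point. Fix a finite set $F$ of objects of $\mathcal K_\Omega$, and a finite set of colours containing their colours. Let $\mathcal U_F$ be the category of triples supported there.

Consider the data $(N,W,N\otimes_FM\to W)$, where $N$ is a finite-dimensional contravariant functor on $F$ and the map is graded. These are the modules over a finite-dimensional triangular matrix algebra, and $\mathcal U_F$ consists of those with $N$ projective.

The category $\mathcal U_F$ is closed under summands, and (Q1) applies to the objects $(b,0,0)$ followed by the objects $(0,k_\omega,0)$. It contains the projective modules and is closed under kernels of epimorphisms. So its indecomposable Ext-projectives are
$$P_\omega=(0,k_\omega,0),\qquad P_b=(b,M(b),1).$$

**Proposition 5.4.** Every indecomposable triple over $\tilde{\mathcal K}$ has endomorphism ring $k$. Its dimension vector $u$ satisfies $q_G(u)=1$ and has entries at most $6$.

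*Proof.* We adapt the separation argument of Bautista–Larrión and Bongartz; compare [ASS, IX.4].

The endomorphism ring of a triple is the kernel of a linear map
$$\operatorname{End}^0X\times\prod\operatorname{End}W_\omega\to\prod\operatorname{Hom}(M(X)_\omega,W_\omega).$$
If this kernel is $k$, then $q_G(u)=1$ by (4), and (Q2) bounds the entries by $6$. By Lemma 5.1(a), each $\mathcal U_F$ has only finitely many such triples.

A *path* is a sequence of nonzero non-isomorphisms between indecomposables. The *depth* of an indecomposable is the supremum of the lengths of paths ending there. Finite depth forces the endomorphism ring to be $k$. We show by induction on $|F|$, for convex $F$, that all depths in $\mathcal U_F$ are finite.

**Step 1: projectives have finite depth.** Each $P_\omega$ has depth zero. Each $P_b$ has a path to some $P_a$ with $a$ maximal in $F$. Fix such an $a$, and put $F'=F\setminus\{a\}$.

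Take a minimal right $\operatorname{add}F'$-approximation $\rho:X_R\to a$. Decompose $R=(X_R,M(a),\rho)$ into indecomposables $R_i$. Their second components $W_i$ are nonzero by minimality. They are spanned by the parts of a partition of the points of $a$.

Projection onto $W_i$ preserves each $\tilde{\mathcal K}(b,a)$ with $b\in F'$. So the indicator of the points in $W_i$ is a cocycle on $F$. By Lemma 5.3, the $R_i$ are supported in different components of $\Gamma_{F'}$. Together with the induction hypothesis, this shows that $\mathcal U_{F'}$ has no path of positive length from any $R_j$ to any $R_i$.

Let $Y$ have a path in $\mathcal U_{F'}$, possibly of length zero, to some $R_i$. Let $Z\to Y$ be nonzero, where $Z=(X'\oplus a^n,W,f)$ is indecomposable and $X'\in\operatorname{add}F'$. We claim that $n=0$.

Put $\hat Z=(X'\oplus X_R^n,W,f\circ(1\oplus\rho^n))$. Then $Z$ is the pushout of
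$$P_a^n\longleftarrow R^n\longrightarrow\hat Z.$$
Since $\operatorname{Hom}(P_a,Y)=0$, the map $\hat Z\to Y$ is nonzero on some summand $U$ in a decomposition of $\hat Z$ into indecomposables. If the component $R^n\to U$ vanishes, then $U$ is a summand of $Z$. If it does not, the absence of paths just established forces $U\to Z\to Y$ to be an isomorphism. Either way $Z\cong U$, which proves the claim.

Finally, a radical map $Z\to P_a$ has zero component $a^n\to a$, since otherwise it would be a split epimorphism. So it factors through $R$. By the claim, the depth of $P_a$ is at most one more than the largest depth of an $R_i$ in $\mathcal U_{F'}$.

**Step 2: all indecomposables have finite depth.** The set $\mathcal P$ of indecomposables of finite depth is finite.

Suppose there is an irreducible map $Y\to Z$ with $Y\in\mathcal P$ and $Z\notin\mathcal P$, and choose $Y$ of least depth. By Step 1 there is an almost split sequence $\tau Z\to E\to Z$. The object $\tau Z$ has smaller depth than $Y$, so all indecomposable summands of $E$ lie in $\mathcal P$. Every radical map to $Z$ factors through $E$, so $Z\in\mathcal P$. This is a contradiction.

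Now suppose any indecomposable $Z$ lies outside $\mathcal P$. It receives a nonzero map from a projective, so we may choose $Y\in\mathcal P$ of greatest depth with $\operatorname{Hom}(Y,Z)\ne0$. Factoring through the source map of $Y$ contradicts this choice. ∎

## 6. Proof of Theorem C

**(a)** By Proposition 5.2, each indecomposable pair comes from an indecomposable triple $(X,M(X)/V,\mathrm{pr})$ over $\tilde{\mathcal K}$. By discreteness, it suffices to bound the sum of the entries of its dimension vector $u$. We show that a long support could be closed up to contradict (4).

View a dimension vector as a function $\Omega\to\mathbb N^{\operatorname{Ob}\mathcal K}\times\mathbb N$. The definition of $q_\Omega$ gives a finite set $D\subseteq G$ and integral bilinear forms $B_g$, independent of $\Omega$, such that
$$q_\Omega(u)=\sum_{\xi\in\Omega}\varepsilon_u(\xi),\qquad\varepsilon_u(\xi)=\sum_{g\in D}B_g(u(\xi),u(g\xi)).$$

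Choose a free basis of $G$. Use the locally finite Cayley tree with edges $\{\xi,s\xi\}$, on which right multiplication acts by isometries. Let $r\ge1$ bound the lengths of all $g\in D$ and all $g_p$. By indecomposability, any two elements of the support of $u$ are joined within the support by jumps of length at most $r$.

Let $\xi_0,\dots,\xi_L$ be a geodesic between two elements of the support. Let $A_i$ be the half-tree containing $\xi_i$ after the edge $\{\xi_{i-1},\xi_i\}$ is deleted. Put $E_i=\sum_{\xi\in A_i}\varepsilon_u(\xi)$.

We know that $q_G(u)=1$ and that the entries of $u$ are at most $6$. Thus $E_i$ and $1-E_i$ differ by a uniformly bounded amount from the nonnegative numbers $q_G(u1_{A_i})$ and $q_G(u1_{G\setminus A_i})$. So the integers $E_i$ are uniformly bounded. Therefore the data
$$E_i,\qquad\xi_{i-1}\xi_i^{-1},\qquad\bigl(u(g\xi_i)\bigr)_{|g|\le r}$$
range over a finite set independent of $u$.

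If $L$ is large enough, these data agree at two indices $i<j$ with $j-i>r$. Put $z=\xi_i^{-1}\xi_j$. Then $A_iz=A_j$, and $\Phi=A_i\setminus A_j$ is a fundamental domain for right multiplication by $\langle z\rangle$.

Extend $u|_\Phi$ periodically to $u'$. Since the radius-$r$ data agree, $u'=u$ within distance $r$ of $\Phi$. Also $u'\ne0$, since the support of $u$ meets both sides of $\Phi$ and cannot jump over it. Hence $u'$ is a nonzero dimension vector for $\Omega=G/\langle z\rangle$, and
$$q_\Omega(u')=\sum_{\xi\in\Phi}\varepsilon_u(\xi)=E_i-E_j=0.$$
This contradicts (4). So the supports have bounded diameter, and (a) follows.

**(b)** We follow Smalø's argument [Sm]. Take $\Omega$ to be a point and $\mathcal U=\mathcal U_{\mathcal K}$. The description of $\mathcal U$ by modules did not use discreteness. Its indecomposables other than $P_\omega$ have $f$ surjective, and correspond to the indecomposable pairs.

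Replacing $N$ by its projective cover gives a right $\mathcal U$-approximation of any module. Apply this to the source of the ordinary sink map of an indecomposable $Z\in\mathcal U$. It follows that $\dim Y\le C\dim Z$ for every irreducible map $Y\to Z$ between indecomposables of $\mathcal U$, with a constant $C$.

By non-discreteness, there are infinitely many indecomposables $Z$ of some dimension $b$. For each, choose a nonzero map from an indecomposable projective and factor it repeatedly through sink maps. This gives irreducible maps $Z_i\to\dots\to Z_1\to Z$ with nonzero composite. By Harada–Sai, within $2^b$ steps we reach either a projective or a first object of dimension greater than $b$. In the latter case the dimension is at most $Cb$.

Since source maps exist, each indecomposable reaches only finitely many others in at most $2^b$ irreducible steps. So infinitely many indecomposables have dimension in $(b,Cb]$. Iterating proves (b), because each dimension allows only finitely many first components $X$. ∎

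## 7. Proofs of Theorem A and the Corollary

### Proof of Theorem A

We use induction on $d$, starting with the classical theorem. If $\mathcal H^{d-1}$ is strongly unbounded, so is $\mathcal H^d$. We may therefore assume that $\mathcal H$ and $\mathcal L=\mathcal H^{d-1}[1]$ have finite type, and that $\mathcal H^d$ does not.

Send $Z\in\mathcal H^d$ to the connecting morphism $\xi:K\to N[1]$ of its truncation triangle, where $K=H^0Z$ and $N=\tau^{<0}Z\in\mathcal L$. This additive functor to the category of such morphisms is full and dense, and it reflects isomorphisms. So it induces a bijection on isomorphism classes.

Let $\mathcal S$ be the category of all $(N,Y)$, where $N\in\mathcal L$ and $Y$ is a subfunctor of $\operatorname{Hom}(-,N[1])|_{\mathcal H}$. Its morphisms are the maps $N\to N'$ carrying $Y$ into $Y'$. Taking the image of $\operatorname{Hom}(-,\xi)$ gives an object of $\mathcal S$.

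By uniqueness of projective covers, $\xi$ is the direct sum of a morphism $K_0\to0$ and the morphism given by a projective cover of $Y$. Hence the indecomposables of $\mathcal H^d$ outside $\mathcal H$ correspond bijectively to the indecomposables of $\mathcal S$. The object corresponding to $(N,Y)$ has length at least that of $N$, and its length is bounded above in terms of $N$.

List the indecomposables $K_1,\dots,K_m$ of $\mathcal H$ by nondecreasing length. Let $\mathcal S_i\subseteq\mathcal S$ consist of the $(N,Y)$ with $Y$ generated by its values at $K_1,\dots,K_i$. These categories are Hom-finite and Krull–Schmidt, with $\mathcal S_0\simeq\mathcal L$ and $\mathcal S_m=\mathcal S$. Let $i$ be least such that $\mathcal S_i$ has infinite type.

Define a functor $M:\mathcal S_{i-1}\to\operatorname{mod}k$ by
$$M(N,Y)=\frac{\{y:K_i\to N[1]\ \mid\ y\phi\in Y(K_j)\text{ for all }j<i,\ \phi:K_j\to K_i\}}{Y(K_i)} .$$
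An object $(N,Y^+)\in\mathcal S_i$ determines the subfunctor $Y$ generated by its values at $K_1,\dots,K_{i-1}$. It also determines the subspace $Y^+(K_i)/Y(K_i)$ of $M(N,Y)$.

Every subspace arises from exactly one $Y^+$. Indeed, a radical endomorphism of $K_i$ factors through its image, and hence through $\operatorname{add}(K_1\oplus\dots\oplus K_{i-1})$. So the subfunctor generated by $Y$ and the preimage of the subspace has exactly this preimage as its value at $K_i$. Its values at the earlier $K_j$ are unchanged. This correspondence respects morphisms, so $\mathcal S_i$ is the category of pairs for $(\mathcal S_{i-1},M)$.

Discard the finitely many indecomposables killed by $M$, and factor out the morphisms killed by $M$. This gives a vectroid. Units and idempotents lift along surjections of finite-dimensional algebras, so the remaining indecomposable pairs and their isomorphism classes are unchanged. There are infinitely many of them, so Theorem C(a) shows that the vectroid is not discrete.

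By Theorem C(b), there are arbitrarily long $N\in\mathcal L$, each occurring in infinitely many indecomposables of $\mathcal S$. For each such $N$, infinitely many of the corresponding objects of $\mathcal H^d$ share one length, which is at least that of $N$. Thus $\mathcal H^d$ is strongly unbounded. ∎

### Proof of the Corollary

(1) Length and total cohomological dimension bound each other, so we may use the latter. Put $\bar A=A\otimes_k\bar k$. Computing with resolutions shows that scalar extension commutes with Hom. By truncation triangles, each object of $\mathcal H^d_{\bar A}$ is defined over a finite extension of $k$.

Non-isomorphic indecomposables $X,X'$ have no common summand after scalar extension, because all composites $X\to X'\to X$ lie in a nilpotent ideal. So finite type descends from $\bar A$ to $A$.

Suppose $\mathcal H^d_{\bar A}$ has infinite type. For arbitrarily large $n$, the proof above gives a variety parametrizing objects of dimension $n$ with infinitely many orbits of indecomposables. It is a module variety or a space $\operatorname{Hom}(K,N[1])$, and its orbits are the isomorphism classes. The indecomposable locus is constructible.

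Choose a minimal closed subset meeting infinitely many indecomposable orbits. It is irreducible, its general point is indecomposable, and no orbit meets it densely. Since $k$ is infinite, Noether normalization shows that its points of degree at most some constant over $k$ are dense. Hence, for some $c$, infinitely many of these indecomposables are each defined over an extension of degree at most $c$.

By separability, each is a summand of the scalar extension of its restriction to $k$. Krull–Schmidt now gives infinitely many indecomposables of $\mathcal H^d_A$ with dimension in $[n,cn]$.

(2) By Gupta's equivalence, reproved in [MP, §2], truncation identifies $K^{[-m,0]}(\operatorname{proj}\Lambda)/\operatorname{add}\Lambda[m]$ with $\mathcal H^m_\Lambda$. Only finitely many indecomposables are lost. For the others, the minimal complex is the initial part of the minimal projective resolution of its truncation. Its dimension and the length of the truncation therefore bound each other, and Theorem A applies. ∎
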